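\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\SSS}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\fch}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet problem with nonintegrable data]{Dirichlet problem for semilinear integro-differential equations with nonintegrable data}
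\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klimsiak and Rozkosz solved the Dirichlet problem for $-Lu=f(\cdot,u)+\mu$, with $L$ a Dirichlet operator and $f$ nonincreasing in $u$, when the Poisson integral of the exterior datum and the potential of $\mu$ are finite. We replace these assumptions by a weaker one, which for nonnegative data is necessary and sufficient for the existence of a nonnegative solution. For the fractional Laplacian in a Lipschitz domain and power-like absorption, we show that solvability is equivalent to the boundedness of a scalar recursion over dyadic cubes. The recursion also gives the norm of the minimal solution up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $L$ be the generator of a regular, symmetric, transient Dirichlet form on $L^2(E;m)$. Let $X$ be the associated Hunt process and $\tau$ its exit time from an open set $D\subset E$. We consider the problem
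\begin{equation}\label{P}
-Lu=f(\cdot,u)+\mu\quad\text{in }D,\qquad u=g\quad\text{on }D^c.
\end{equation}
Here $g$ is a real Borel function, $\mu$ is a signed smooth measure on $D$, and $f$ is a Borel function which throughout the paper satisfies
\begin{enumerate}
\item[(H)] $f(x,\cdot)$ is continuous and nonincreasing, $f(\cdot,0)=0$, and each $f(\cdot,y)$ is quasi integrable, that is, $\int_0^\tau|f(X_t,y)|\,dt<\infty$ a.s.
\end{enumerate}
The equality $f(\cdot,0)=0$ is only a normalization, since $f(\cdot,0)$ can be added to $\mu$.

Let $P_D$ and $R^D$ be the Poisson and Green operators of $D$. With our normalization, the main theorem of Klimsiak and Rozkosz \cite[Theorems 4 and 3.15]{KR} reads as follows. If
\begin{equation}\label{int}
P_D|g|+R^D|\mu|<\infty\quad\text{q.e.},
\end{equation}
then there is exactly one $u$ such that $R^D|f(\cdot,u)|<\infty$ and $u=P_Dg+R^D(f(\cdot,u)+\mu)$ q.e. We call it the \emph{integral solution}.

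Condition \eqref{int} is the one needed for the linear problem, and it takes no account of the absorption. For example, let $L=-(-\Delta)^{\alpha/2}$, let $D$ be smooth and bounded, and put $\delta=\operatorname{dist}(\cdot,\partial D)$. Then \eqref{int} requires $g\delta^{-\alpha/2}$ to be integrable near $\partial D$, although the equation makes sense as soon as
\[
\|g\|:=\int|g(y)|(1+|y|)^{-d-\alpha}\,dy<\infty .
\]
Our purpose is to find the exact condition that should take the place of \eqref{int}.

\subsection{Definition of a solution}
Without \eqref{int}, only the local form of the integral equation is meaningful. As in \cite{KR}, an increasing sequence of quasi open subsets of $D$ is called \emph{$D$-total} if its union is $D$ q.e.

\begin{definition}\label{def}
A function $u$ is a \emph{solution} of \eqref{P} if, for some $D$-total family $(V_n)$,
\begin{enumerate}
\item[(a)] $P_{V_n}|u|+R^{V_n}(|f(\cdot,u)|+|\mu|)<\infty$ and $u=P_{V_n}u+R^{V_n}(f(\cdot,u)+\mu)$ q.e. for all $n$;
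\item[(b)] $u=g$ q.e. on $D^c$;
\item[(c)] $u(X_t)\to g(X_\tau)$ as $t\uparrow\tau$, a.s. on the event $\Gamma=\{\tau_{V_n}<\tau\text{ for all }n\}$.
\end{enumerate}
\end{definition}

Condition (a) is the integral form of the projected equation in \cite[Definition 3.2]{KR}. Condition (c) is the pathwise counterpart of the requirement $P_{V_n}u\to P_Dg$ made there. Integral solutions are solutions, with $V_n=D$. Solutions need not be unique, and for nonnegative data we single out the minimal nonnegative one. Under \eqref{int} it is the integral solution.

\subsection{Brief description of main results}
Write $\psi=-f$ and let $g,\mu\ge0$. We call $v\ge0$ a \emph{trial function} if $v=g$ on $D^c$, the path $v(X)$ is a.s. right-continuous on $[0,\tau)$, and $\psi(\cdot,v)$ is quasi integrable. No equation or inequality is imposed on $v$. With $A^\nu$ denoting the additive functional of $\nu$, put
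\[
\hat v(x)=\sup_\sigma\BE_x\big[v(X_\sigma)+A^\mu_\sigma-A^{\psi(\cdot,v)}_\sigma\big],
\]
where $\sigma\le\tau$ runs over the stopping times with $\BE_xA^{\psi(\cdot,v)}_\sigma<\infty$. Our condition is
\begin{enumerate}
\item[(T)] $\hat v<\infty$ q.e. in $D$ for some trial function $v$.
\end{enumerate}
For $v=g\fch_{D^c}$ we have $\hat v=P_Dg+R^D\mu$. Thus \eqref{int} is the case of the trial function that vanishes in $D$.

\medskip\noindent
\textbf{Theorem 1} (cf. Theorems \ref{th.ex} and \ref{th.nec}). \emph{For $g,\mu\ge0$, problem \eqref{P} has a nonnegative solution if and only if {\rm(T)} holds. For signed data it has a solution whenever the positive and the negative parts of the data satisfy {\rm(T)}.}
\medskip

There is also a linear test. Let $\psi^*(x,a)=\sup_{y\ge0}(ay-\psi(x,y))$. For a quasi integrable $a\ge0$ put $Z=\exp(-A^a)$ and
\begin{equation}\label{wa}
w_a(x)=\BE_x\Big[Z_\tau g(X_\tau)+\int_0^\tau Z_t\,dA_t^{\psi^*(\cdot,a)+\mu}\Big].
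\end{equation}

\noindent
\textbf{Theorem 2} (cf. Theorem \ref{th.conv}). \emph{Let $g,\mu\ge0$ and let $\psi(x,\cdot)$ be convex on $[0,\infty)$. A nonnegative solution exists if and only if $w_a<\infty$ q.e. for some $a$. The minimal one is then $\min_aw_a$.}
\medskip

Most of our work goes into a criterion that involves no auxiliary function. Let $L=-(-\Delta)^{\alpha/2}$ with $0<\alpha<2\le d$, and let $D$ be a Lipschitz domain, scaled so that $\bar D\subset(0,1)^d$. Let $\psi$ be independent of $x$, odd, convex and $C^1$ on $[0,\infty)$, and such that
\begin{equation}\label{psi}
0<p_1\psi(y)\le y\psi'(y)\le p_2\psi(y),\quad y>0,\qquad\text{for some }1<p_1\le p_2 .
\end{equation}
Let $g\ge0$ with $\|g\|<\infty$, and let $\mu\ge0$ be a smooth Radon measure on $D$.

For a cube $Q$, let $r_Q$ be its side, $c_Q$ its center, and $kQ$ the closed concentric cube of side $kr_Q$. Subdivide $Q_0=[0,1)^d$ dyadically, stopping at a cube $I$ as soon as $3I\cap\partial D=\emptyset$. The stopped cubes are the \emph{Whitney cubes}, and the subdivided ones form a tree $\TT$. To each Whitney cube we attach the mass
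\[
b_I=\int_Ig\,dx\quad\text{if }I\subset D^c,\qquad b_I=\int u_I\,dx\quad\text{if }I\subset D,
\]
where $u_I$ is the integral solution in $I^*=\operatorname{int}2I$ with measure $\fch_I\mu$ and zero exterior datum. In the second case $b_I\le Cr_I^\alpha\mu(I)$. For $Q\in\TT$ let $b_Q$ be the total mass of its Whitney children, and add $\|g\fch_{Q_0^c}\|$ to $b_{Q_0}$. Consider the recursion
\begin{equation}\label{rec}
t_Q=b_Q+\sum_{Q'}M_{Q'},\qquad \frac{v_Q}{\theta_Q}+r_Q^\alpha\psi(v_Q)=\frac{t_Q}{r_Q^d},\qquad M_Q=t_Q+r_Q^dv_Q,
\end{equation}
where $Q'$ runs over the children of $Q$ in $\TT$. The numbers $\theta_Q$ depend only on $D$ and $\alpha$ (see Section \ref{sub.lin}). If $D$ is of class $C^{1,1}$, one can take $\theta_Q=2^{\alpha/2}-1$. Start \eqref{rec} with $M_Q=0$ in generation $n$, and let $M\in[0,\infty]$ be the increasing limit of $M_{Q_0}$ as $n\to\infty$.

\medskip\noindent
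\textbf{Theorem 3} (cf. Theorem \ref{th.tree}). \emph{Problem \eqref{P} has a nonnegative solution, or equivalently a nonnegative distributional solution, if and only if $M<\infty$. The minimal solution satisfies $\|u\|\asymp M$, with constants independent of $g$ and $\mu$.}
\medskip

For powers, the recursion can be evaluated outside one interval of exponents.

\medskip\noindent
\textbf{Theorem 4} (cf. Theorem \ref{th.series} and Corollary \ref{cor}). \emph{Let $D$ be of class $C^{1,1}$, $\psi(y)=y^p$ for $y\ge0$, and $\mu=0$. If $1<p<\frac{2d+\alpha}{2d-\alpha}$, a nonnegative solution exists if and only if
\[
\sup_\pi\sum_{Q\in\TT}\pi(Q)^{1/p}\min\Big\{r_Q^{\alpha/2}\int_{Q\setminus D}g\,\delta^{-\alpha/2}dx,\ r_Q^{d-\alpha/(p-1)}\Big\}^{1-1/p}<\infty,
\]
where $\pi$ runs over probability measures. For $p\le1+\alpha/d$ this is equivalent to \eqref{int}, and for every larger $p$ condition \eqref{int} is not necessary. For $p>1+\alpha$ a solution exists whenever $\|g\|<\infty$.}
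\medskip

For large powers no boundary trace is needed for uniqueness.

\medskip\noindent
\textbf{Theorem 5} (cf. Theorem \ref{th.uniq}). \emph{Let $D$ be of class $C^{1,1}$ and $\psi(y)=|y|^{p-1}y$ with $p\ge\frac{2+\alpha}{2-\alpha}$. If the signed data satisfy $\|g\|+\int_D\delta^\alpha\,d|\mu|<\infty$, then \eqref{P} has exactly one distributional solution.}

\subsection{Comments and related literature}
The existence theory of \cite{A1,BVW,BJK,KR} assumes a finite Poisson integral. Data outside this class were treated for the fractional Laplacian in $C^2$ domains by Felmer and Quaas \cite{FQ}, Chen, Felmer and Quaas \cite{CFQ}, and Abatangelo \cite{A2}. See \cite{CVW} for a correction and an extension of the barrier in \cite{A2}. These papers use barriers that depend on $\delta$. They give sufficient conditions in the form of pointwise bounds on the data, and for powers they need $p>1+\alpha$ when \eqref{int} fails. Uniqueness is proved in \cite{CFQ} among solutions with a prescribed blow-up rate. Assumption \eqref{psi} is taken from \cite{A2}. The exponents $1+\alpha/d$ and $\frac{2d+\alpha}{2d-\alpha}$ occur in the study of isolated boundary singularities by Nguyen and V\'eron \cite{NV}.

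Linearization through the convex conjugate is classical \cite{BP,EPQ}, and so is the construction of minimal solutions by truncating the data (see, e.g., \cite{Po}). The dyadic model is in the spirit of Hedberg and Wolff \cite{HW} and of the Wiener-type estimates for the Laplacian in \cite{La,MV}. The main step here is a comparison, uniform in the potential $a$, of $L-a$ with its dyadic model. It uses two monotone quantities, one adapted to weak absorption and the other to strong absorption, and a lemma which allows us to switch between them arbitrarily often without loss.

Some questions remain open. For $\frac{2d+\alpha}{2d-\alpha}\le p\le1+\alpha$ we have the recursion but no closed formula. In Theorem 3 the measure $\mu$ enters through the local masses $b_I$, which we do not compute in general. For signed data our conditions are only sufficient.

\section{Dirichlet forms and Markov processes}

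We follow the terminology of \cite[Section 2]{KR} and \cite{FOT}. Functions equal q.e. are identified. They vanish at the cemetery point $\partial$, and $X_\infty=\partial$. The abbreviation a.s. means $\BP_x$-a.s. for q.e. $x\in D$, and statements about martingales are understood in the same way.

Smooth measures are those of the part of the form on $D$, and a function $h$ is identified with the measure $h\cdot m$. The continuous additive functional $A^\nu$ is stopped at $\tau$. For quasi open $V\subset D$ we have $P_Vh(x)=\BE_xh(X_{\tau_V})$ and $R^V\nu(x)=\BE_xA^\nu_{\tau_V}$. We use three known facts.
\begin{enumerate}
\item[(P1)] If $(V_n)$ is $D$-total, then $\tau_{V_n}\uparrow\tau$ a.s. Quasi integrable functions are smooth measures. For every smooth $\nu\ge0$ there is a $D$-total family such that each $R^D(\fch_{V_n}\nu)$ is bounded \cite[Lemma 2.1 and Section 3]{KR}.
\item[(P2)] If $P_V|h|+R^V|\nu|<\infty$ q.e. and $v=P_Vh+R^V\nu$, then $v(X_{t\wedge\tau_V})+A^\nu_{t\wedge\tau_V}$, $t\in[0,\infty]$, is a c\`adl\`ag martingale. In particular, the variables $v(X_\sigma)$, $\sigma\le\tau_V$, are uniformly integrable \cite[Proposition 3.14]{KR}.
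\item[(P3)] The natural filtration of a Hunt process is quasi-left continuous \cite[Section IV.4]{BG}. Hence $Y_{\sigma_n}\to Y_\sigma$ a.s. for every uniformly integrable martingale $Y$ and stopping times $\sigma_n\uparrow\sigma$.
\end{enumerate}
Let $u$ be a solution. By (P1), (P2) and (c), the path $u(X_{\cdot\wedge\tau})$ is a.s. bounded and right-continuous, and
\begin{equation}\label{lim}
u(X_{\sigma\wedge\tau_{V_n}})\to u(X_\sigma)\quad\text{a.s. for every stopping time }\sigma\le\tau .
\end{equation}
By (H), $f(\cdot,v)$ is quasi integrable whenever $v(X_{\cdot\wedge\tau})$ has bounded paths.

\section{Dirichlet problem for general Dirichlet operators}

\subsection{Approximation and existence}

\begin{lemma}\label{comp}
Let $u$ be an integral solution with data $(g,\mu)$, and let $u'$ be a solution with data $g'\ge g$, $\mu'\ge\mu$. If $u'$ is nonnegative or is an integral solution, then $u\le u'$.
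\end{lemma}
\begin{proof}
Let $(V_n)$ be the family associated with $u'$, and let $\sigma\le\tau$ be the first time at which $u(X)\le u'(X)$. Before $\sigma$ we have $f(X,u(X))\le f(X,u'(X))$. By (P2),
\[
(u-u')(x)\le\BE_x(u-u')^+(X_{\sigma\wedge\tau_{V_n}}).
\]
The variables on the right are uniformly integrable, and they tend to zero by \eqref{lim}.
\end{proof}

Fix Borel functions $0=\chi_0\le\chi_1\le\cdots$ tending to $1$ q.e. such that each pair $(\chi_ng,\chi_n\mu)$ satisfies \eqref{int}. They exist by (P1). Let $u_{n,k}$ be the integral solution with data
\[
g_{n,k}=\chi_ng^+-\chi_kg^-,\qquad\mu_{n,k}=\chi_n\mu^+-\chi_k\mu^-,
\]
and write $u_n=u_{n,0}$. By Lemma \ref{comp}, $u_{n,k}$ increases in $n$ and decreases in $k$. Put $\tilde f(x,y)=-f(x,-y)$.

\begin{theorem}\label{th.ex}
If $(f,g^+,\mu^+)$ and $(\tilde f,g^-,\mu^-)$ satisfy {\rm(T)}, then $u=\lim_k\lim_nu_{n,k}$ is a solution of \eqref{P}. Under \eqref{int} it is the integral solution.
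\end{theorem}
\begin{proof}
\emph{Step 1.} Let $v$ be the trial function for $(f,g^+,\mu^+)$, and put $h=\psi(\cdot,v)$ and $u_+=\sup_nu_n$. Take a stopping time $\sigma\le\tau$ with $\BE_xA^h_\sigma<\infty$. Let $\sigma'\le\tau$ be the first time $t\ge\sigma$ at which $u_n(X_t)\le v(X_t)$. On $[\sigma,\sigma')$ we have $h(X)\le\psi(X,u_n(X))$, so $\BE_xA^h_{\sigma'}<\infty$. By (P2),
\begin{align*}
\BE_x\big[u_n(X_\sigma)+A^{\mu_{n,0}}_\sigma\big]
&=\BE_x\Big[u_n(X_{\sigma'})+A^{\mu_{n,0}}_{\sigma'}-\int_\sigma^{\sigma'}\psi(X_t,u_n(X_t))\,dt\Big]\\
&\le\BE_x\big[v(X_{\sigma'})+A^{\mu^+}_{\sigma'}-A^h_{\sigma'}\big]+\BE_xA^h_\sigma .
\end{align*}
Letting $n\to\infty$ gives
\begin{equation}\label{E}
\BE_x\big[u_+(X_\sigma)+A_\sigma^{\mu^+}\big]\le\hat v(x)+\BE_xA^h_\sigma .
\end{equation}
In particular $u_+\le\hat v$. The times $\rho_j=\inf\{t:A^h_t>j\}\wedge\tau$ are a.s. equal to $\tau$ for large $j$. Stopping when $u_n(X)$ first exceeds $l$, and then letting $n\to\infty$, we obtain from \eqref{E}
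\[
\BP_x\Big(\sup_{t\le\rho_j}u_+(X_t)>l\Big)\le\frac{\hat v(x)+j}{l}.
\]
Hence $u_+(X_{\cdot\wedge\tau})$ has bounded paths. Also $A^{\mu^+}_\tau<\infty$ a.s., by \eqref{E} with $\sigma=\rho_j$. The same conclusions hold for $u_-=\sup_k(-u_{0,k})$ and $\mu^-$, with a function $\tilde h$ in place of $h$.

\emph{Step 2.} Put $\nu=h+\tilde h+|f(\cdot,u_+)|+|f(\cdot,-u_-)|+|\mu|$. By Step 1, $A^\nu_\tau<\infty$ a.s. Choose a $D$-total family with $R^{V_j}\nu<\infty$. Then $P_{V_j}(u_++u_-)<\infty$ by \eqref{E}. We have $-u_-\le u_{n,k}\le u_+$ and
\[
u_{n,k}=P_{V_j}u_{n,k}+R^{V_j}(f(\cdot,u_{n,k})+\mu_{n,k}).
\]
Dominated convergence gives (a), and (b) is clear. Under \eqref{int}, the functions $u_\pm$ are bounded by integral solutions, and the same argument applies with $V_j=D$.

\emph{Step 3.} Let $\sigma_j=\inf\{t:A^\nu_t>j\}\wedge\tau$ and $Y_t=u(X_{t\wedge\tau})+A_t^{f(\cdot,u)+\mu}$. The corresponding processes for $u_{n,k}$ are uniformly integrable martingales. At time $\sigma_j$ they are dominated by $(u_++u_-)(X_{\sigma_j})+j$, which is integrable by \eqref{E}. Therefore $Y_\sigma=\BE_x(Y_{\sigma_j}|\FF_\sigma)$ for all stopping times $\sigma\le\sigma_j$. Since $Y$ is optional, the section theorem shows that $Y_{\cdot\wedge\sigma_j}$ is a c\`adl\`ag uniformly integrable martingale.

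By (P3), $Y_{\tau_{V_n}\wedge\sigma_j}\to Y_{\sigma_j}$. Thus $Y_{\tau-}=Y_\tau$ on $\Gamma\cap\{\sigma_j=\tau\}$. The additive functionals are continuous and $\sigma_j=\tau$ for large $j$, so (c) follows.
\end{proof}

\subsection{Necessity and duality}

\begin{theorem}\label{th.nec}
Let $g,\mu\ge0$. A nonnegative solution exists if and only if {\rm(T)} holds. In that case $u=\lim_nu_n$ is the minimal nonnegative solution, and $u=\min_v\hat v$ in $D$.
\end{theorem}
\begin{proof}
Sufficiency and the bound $u\le\hat v$ have been proved, and minimality follows from Lemma \ref{comp}. Any nonnegative solution $v$ is a trial function. By (P2),
\[
\BE_x\big[v(X_{\sigma\wedge\tau_{V_n}})+A^\mu_{\sigma\wedge\tau_{V_n}}\big]\le v(x)+\BE_xA_\sigma^{\psi(\cdot,v)}.
\]
Fatou's lemma and \eqref{lim} give $\hat v\le v$.
\end{proof}

\begin{theorem}\label{th.conv}
Let $g,\mu\ge0$. If $w_a<\infty$ q.e. for a quasi integrable $a\ge0$, then the minimal nonnegative solution $u$ exists and $u\le w_a$. Conversely, suppose that $u$ exists and $\psi(x,\cdot)$ is convex on $[0,\infty)$. Then the right derivative $a=\partial_y^+\psi(\cdot,u)$ is quasi integrable and $u=w_a$.
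\end{theorem}
\begin{proof}
Let $v=w_a$, with $v=g$ on $D^c$. By the strong Markov property,
\begin{equation}\label{Z}
Z_tv(X_{t\wedge\tau})+\int_0^tZ_s\,dA_s^{\psi^*(\cdot,a)+\mu}
\end{equation}
is the c\`adl\`ag martingale closed by the variable in \eqref{wa}. Since $Z_\tau>0$, the paths of $v(X_{\cdot\wedge\tau})$ are bounded and c\`adl\`ag, so $v$ is a trial function. Integration by parts shows that $v(X_{t\wedge\tau})+A_t^{\psi^*(\cdot,a)-av+\mu}$ is a local martingale. As $\psi^*(\cdot,a)-av\ge-\psi(\cdot,v)$, Fatou's lemma yields $\hat v\le v$. The first assertion now follows from Theorem \ref{th.nec}.

For the converse, $0\le a\le\psi(\cdot,u+1)$, so $a$ is quasi integrable. Moreover $\psi^*(\cdot,a)=au-\psi(\cdot,u)$. Hence the process \eqref{Z} with $v=u$, stopped at $\tau_{V_n}$, is a nonnegative local martingale. Fatou's lemma and \eqref{lim} give $w_a\le u$.
\end{proof}

\section{Fractional Laplacian and the dyadic recursion}\label{sec4}

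From now on $L$, $D$ and $\psi$ are as in Theorem 3, and so are the data unless stated otherwise. Constants may depend on $D$, $\alpha$, $p_1$, $p_2$ and $(\theta_Q)$, but not on the data or on the potential $a$. By \eqref{psi}, both $\psi'$ and $\psi^*$ are doubling. Write
\[
Jh(x)=c_{d,\alpha}\int h(y)|x-y|^{-d-\alpha}\,dy,
\]
where $c_{d,\alpha}$ is the constant in the kernel of $L$. We need the following properties of the stable process.
\begin{enumerate}
\item[(F1)] If $U$ is bounded, open and has the exterior cone property, then $X_{\tau_U}\notin\partial U$ a.s. for starting points in $U$ \cite[Lemma 6]{B}. By the L\'evy system formula, $P_Uh=R^UJ(h\fch_{U^c})$ in $U$. The analogous formula holds for the process killed at rate $a$ or stopped before $\tau_U$.
\item[(F2)] Let $z\in U=D\cap B(z,r)$, and let $h\ge0$ vanish off $D$. Then \cite[Section 3]{BKK}
\[
P_Uh(z)\le C\,\BE_z\tau_U\int_{|y-z|>r/2}P_Uh(y)\,|y-z|^{-d-\alpha}\,dy .
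\]
\item[(F3)] There is $\varepsilon>0$ such that $\BE_y\tau_{D\cap B(z,r)}\le Cr^\alpha(\delta(y)/r)^\varepsilon$ for $y\in D$ and $r\le1$.
\end{enumerate}
For (F3), use the H\"older decay of harmonic functions at $\partial D$ \cite[Lemma 3]{B}. It shows that $X$ leaves $B(y,\sqrt{\delta(y)r})$ before leaving $D$ with probability at most $C(\delta(y)/r)^\varepsilon$, and the strong Markov property gives the bound.

On $\Gamma$ we have $X_\tau\in\partial D$ by quasi-left continuity. By (F1), condition (c) is therefore void, and we may set $g=0$ on $\partial D$.

\subsection{Distributional solutions}
We call $u$ a \emph{distributional solution} if $\|u\|<\infty$, $u=g$ a.e. on $D^c$, $\psi(u)\in L^1_{\rm loc}(D)$, and
\[
\int\big(-uL\chi+\psi(u)\chi\big)\,dx=\int\chi\,d\mu,\qquad\chi\in C_c^\infty(D).
\]
Data will be called \emph{simple} if $g$ and $R^D|\mu|$ are bounded and $g,\mu$ have compact supports disjoint from $\partial D$. We choose the $\chi_n$ so that the truncated data are simple. Their integral solutions are bounded, and they are distributional solutions by \cite[Section 8]{KR}.

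\begin{lemma}\label{link}
Let $u=\sup_nu_n$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a nonnegative solution;
\item[\rm(ii)] $\|u\|<\infty$;
\item[\rm(iii)] there is a nonnegative distributional solution.
\end{enumerate}
If they hold, $u$ is a solution in both senses. Otherwise $u=\infty$ q.e. in $D$.
\end{lemma}
\begin{proof}
Assume (ii). Testing the equation for $u_n$ shows that $\psi(u_n)$ is bounded in $L^1_{\rm loc}(D)$. By monotone convergence, $u$ is a distributional solution and $u+R^V\psi(u)=P_Vu+R^V\mu$ for open $V\Subset D$. The left side is finite a.e. The right side is excessive in $V$, so it is finite q.e. This proves (i) and (iii).

Let $v$ be as in (iii) and let $V'\Subset D$. Subtract from $v$ the Riesz potential of $\fch_{V'}(\mu-\psi(v))$. By the Weyl lemma \cite{BB}, the difference has a version with the mean value property for Lipschitz sets $V\Subset V'$. Hence a version of $v$ satisfies (a), and (i) holds.

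Finally, let $\|u\|=\infty$. For a ball $B\Subset D$ put $H_n=\inf_BJ(u_n\fch_{B^c})$. Fix $l>0$ and let $\sigma=\inf\{t:u_n(X_t)\ge l\}\wedge\tau_B$. If $H_n\ge\psi(l)$, then by (P2) and (F1), for q.e. $x\in B$,
\[
u_n(x)\ge l\,\BP_x(\sigma<\tau_B)+(H_n-\psi(l))\BE_x\sigma\ge\BE_x\min\{l,(H_n-\psi(l))\tau_B\}.
\]
Thus $u=\infty$ q.e. in $B$ whenever $\|u\fch_{B^c}\|=\infty$. This applies to one of any two disjoint balls, and then to every small ball. By Lemma \ref{comp}, (i) fails.
\end{proof}

\subsection{Estimates for the linear problem}\label{sub.lin}
For a bounded Borel function $a\ge0$ on $D$ let
\[
\varphi(x)=\varphi_a(x)=\BE_x\int_0^\tau e^{-A^a_t}\,dt,\qquad\eta=a\varphi .
\]
Then $\varphi=R^D(1-\eta)$. The function $\varphi$ is positive and continuous in $D$ and vanishes off $D$. Put
\[
\lambda(z,r)=1+\int_{|y-z|\ge r}\frac{\varphi(y)\,dy}{|y-z|^{d+\alpha}},\qquad
\lambda_Q=1+\int\frac{\varphi(y)\,dy}{(r_Q+|y-c_Q|)^{d+\alpha}}.
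\]
For $a=0$ we write $\lambda^0(z,r)$ and $\lambda^0_Q$. Let $U_r=D\cap B(z,r)$, and for $z\in D$ put
\[
F(z,r)=\frac{P_{U_r}\varphi(z)+\BE_z\tau_{U_r}}{\varphi_0(z)}=\frac{\varphi(z)+R^{U_r}\eta(z)}{\varphi_0(z)} .
\]
As $r$ decreases, $\lambda$ increases and $F$ decreases. Roughly speaking, $\lambda$ is almost constant where $a$ is large, and $F$ is almost constant where $a$ is small.

\begin{lemma}\label{lin}
Let $0<r\le3\sqrt d$, and let $W\subset U_r$ be a ball of radius comparable to $r$.
\begin{enumerate}
\item[\rm(i)] $\varphi\le Cr^\alpha\lambda(z,r)$ in $B(z,r)$, and $\lambda(z,r)\asymp1+\int\varphi(y)(r+|y-z|)^{-d-\alpha}dy$.
\item[\rm(ii)] $c\int_{U_r}\eta\le r^d\lambda(z,r)\le C\int_W(\eta+r^{-\alpha}\varphi)$.
\item[\rm(iii)] If $z\in D$ and $r\le1$, then $F(z,r)\asymp\lambda(z,r)/\lambda^0(z,r)$. If also $2W\subset U_r\setminus\bar B(z,r/2)$, then
\[
c\int_W\eta\le r^d\lambda(z,r)\Big(1-\frac{F(z,r/2)}{F(z,r)}\Big)\le C\int_{U_r}\eta\,(\delta/r)^\varepsilon .
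\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\eta\ge0$ and $\varphi=0$ off $D$, we have $\varphi(x)\le\BE_x\tau_{B(z,t)}+P_{B(z,t)}\varphi(x)$. For $|x-z|<r$, the explicit Poisson kernel of $B(z,t)$, averaged over $t\in(2r,3r)$, is at most $Cr^\alpha|y-z|^{-d-\alpha}\fch_{\{|y-z|>2r\}}$. This gives the first claim, which implies the second. In particular, $\lambda(z,r)$ changes by a bounded factor when $r$ is multiplied by a constant or $z$ is moved by $O(r)$.

(ii) Let $0\le\chi\in C_c^\infty(\BR^d)$. Dynkin's formula and (F1) give $R^DL\chi=R^DJ(\chi\fch_{D^c})-\chi$ in $D$. Integrating against $1-\eta$, we get
\[
\int_D\eta\chi=\int_D\chi+\int_D\varphi L\chi-\int_D\varphi J(\chi\fch_{D^c}).
\]
For the first inequality take a standard cut-off equal to $1$ on $B(z,r)$. It satisfies $|L\chi(y)|\le Cr^d(r+|y-z|)^{-d-\alpha}$. For the second take a standard cut-off supported in $\frac12W$. Then the last term vanishes, $|L\chi|\le Cr^{-\alpha}$, and $L\chi(y)\ge cr^d(r+|y-z|)^{-d-\alpha}$ off $W$. In both cases we conclude by (i).

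(iii) By (i) and (F1), $P_{U_r}\varphi\le Cr^\alpha\lambda(z,r)$ in $B(z,r)$. Using (F2) for the upper bound and (F1) for the lower bound, we find
\[
\varphi_0(z)F(z,r)\asymp\lambda(z,r)\,\BE_z\tau_{U_r}.
\]
For $a=0$ we have $F=1$, and the first claim follows by division. It implies that $F(z,r)\asymp F(z,r/2)$.

Let $h=R^{U_r}\eta$. Since $\varphi_0(z)(F(z,r)-F(z,r/2))=P_{U_{r/2}}h(z)$, the quantity to be estimated is comparable to
\[
r^d\,P_{U_{r/2}}h(z)\big/\BE_z\tau_{U_{r/2}}.
\]
By (F1) and symmetry, this is at least $cr^{-\alpha}\int_{2W}h\ge cr^{-\alpha}\int_W\eta\,R^{2W}1\ge c\int_W\eta$. By (F2) and the inequality $P_{U_{r/2}}h\le h$, it is at most $Cr^{-\alpha}\int h=Cr^{-\alpha}\int\eta\,R^{U_r}1$. It remains to apply (F3).
\end{proof}

The interior cone condition provides $c_0>0$ and $k_0$ with the following property. For every $z\in D$ and $r\le2^{-k_0}$ there is a ball $W$ of radius $c_0r$ such that $2W\subset U_r\setminus\bar B(z,r/2)$.

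We can now specify the coefficients in \eqref{rec}. We may use any numbers such that
\begin{equation}\label{theta}
\theta_Q\asymp1,\qquad\prod_{\tilde Q\supsetneq Q}(1+\theta_{\tilde Q})\asymp\lambda^0_Q,\qquad Q\in\TT,
\end{equation}
where $\tilde Q$ runs over the ancestors of $Q$. One choice is
\[
\theta_Q=\frac{h_Q}{1+\sum_{\tilde Q\supsetneq Q}h_{\tilde Q}},\qquad h_Q=r_Q^{-d-\alpha}\int_{6Q}\varphi_0\,dx .
\]
Indeed, the product in \eqref{theta} then equals $1+\sum_{\tilde Q\supsetneq Q}h_{\tilde Q}$. Summing a geometric series under the integral shows that this is comparable to $\lambda^0_Q$, and $h_Q\asymp\lambda_Q^0$ by Lemma \ref{lin}(i),(ii). If $D$ is of class $C^{1,1}$, then $\varphi_0\asymp\delta^{\alpha/2}$ in $D$ (see \cite[Example 6.5]{KR}). In that case $\lambda^0_Q\asymp r_Q^{-\alpha/2}$, and $\theta_Q=2^{\alpha/2}-1$ satisfies \eqref{theta}.

\subsection{Two dual problems}
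In this subsection the data are simple, so only finitely many $b_Q$ are nonzero. We define a continuous cost, for bounded $a\ge0$, and a discrete cost, for families $\xi=(\xi_Q)_{Q\in\TT}$ of nonnegative numbers:
\begin{align*}
\CC(a)&=\sum_Q\lambda_Qb_Q+\int_D\varphi\,\psi^*(a)\,dx,\\
\SSS(\xi)&=\sum_Q\Lambda_Q(\xi)\Big(b_Q+\frac{r_Q^{d+\alpha}}{1+\xi_Q}\psi^*(r_Q^{-\alpha}\xi_Q)\Big).
\end{align*}
Here $\Lambda_Q(\xi)=\prod_{\tilde Q\supsetneq Q}(1+\vartheta_{\tilde Q})$ and $\vartheta_Q=\theta_Q/(1+\theta_Q\xi_Q)$.

\begin{lemma}\label{dualT}
We have $M\asymp\inf_\xi\SSS(\xi)$. The family $\xi_Q=r_Q^\alpha\psi'(v_Q)$ satisfies $\SSS(\xi)\le CM$ and
\begin{equation}\label{reg}
\xi_{Q'}\wedge1\le C\xi_Q\quad\text{whenever $Q'\in\TT$ is a child of $Q$}.
\end{equation}
\end{lemma}
\begin{proof}
Insert $\psi(v)\ge av-\psi^*(a)$, with $a=r_Q^{-\alpha}\xi_Q$, into \eqref{rec}. This gives
\[
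M_Q\le(1+\vartheta_Q)t_Q+\vartheta_Qr_Q^{d+\alpha}\psi^*(r_Q^{-\alpha}\xi_Q),
\]
with equality if $\xi_Q=r_Q^\alpha\psi'(v_Q)$. Since $\vartheta_Q\asymp(1+\xi_Q)^{-1}$, iteration proves the claims about $\SSS$.

For \eqref{reg} we may assume that $\xi_Q\le1$. Then $r_Q^\alpha\psi(v_Q)\le v_Q$, and so $r_Q^dv_Q\ge ct_Q\ge cr_{Q'}^dv_{Q'}$. As $\psi'$ is doubling, \eqref{reg} follows.
\end{proof}

\begin{lemma}\label{dualC}
The integral solution satisfies $\|u\|\asymp\inf_a\CC(a)$.
\end{lemma}
\begin{proof}
Integrate the inequality $u\le w_a$ of Theorem \ref{th.conv} over $D$. By symmetry and (F1),
\begin{equation}\label{dual}
\int_Du\le\int_{D^c}g\,J\varphi+\int_D\varphi\,\psi^*(a)+\int_D\varphi\,d\mu,\qquad\text{with equality for }a=\psi'(u).
\end{equation}
On a Whitney child $I\subset D^c$ of $Q$ we have $1+J\varphi\asymp\lambda_Q$. Off $Q_0$ we have $J\varphi(y)\le C(1+|y|)^{-d-\alpha}$. Thus the contribution of $g$ to $\sum_Q\lambda_Qb_Q$ is comparable to $\|g\|+\int_{D^c}gJ\varphi$. In the rest of the proof, $I\subset D$ denotes a Whitney cube and $Q$ its parent.

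\emph{Lower bound.} Take $a=\psi'(u)$, and define $\varphi^I$ like $\varphi$, with $I^*$ in place of $D$. By Lemma \ref{lin}(i), $1+J(\varphi\fch_{(I^*)^c})\ge c\lambda_Q$ in $I^*$. Hence $\varphi\ge c\lambda_Q\varphi^I$, by the strong Markov property and (F1). Applying \eqref{dual} in $I^*$ to $u_I$, we get
\[
\lambda_Qb_I\le C\int_{I^*}\varphi\,\psi^*(a)+C\int_I\varphi\,d\mu .
\]
The cubes $I^*$ have bounded overlap. Summing and using the equality in \eqref{dual} gives $\CC(a)\le C\|u\|$.

\emph{Upper bound.} By (F1), the balayage of $\fch_I\mu-\psi(u_I)$ onto $(I^*)^c$ is the nonnegative function $\nu_I=\fch_{(I^*)^c}Ju_I$. Therefore
\[
u_I=R^D\big(\fch_I\mu-\psi(u_I)-\nu_I\big).
\]
Take a standard cut-off $\chi\in C_c^\infty(I^*)$ with $\fch_I\le\chi\le1$. Balayage preserves mass, so
\[
\int\nu_I=\mu(I)-\int\psi(u_I)\le\mu(I)-\int\chi\psi(u_I)=-\int u_IL\chi\le Cr_Q^{-\alpha}b_I .
\]
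On $3I$ we have $\varphi\le Cr_Q^\alpha\lambda_Q$, and off $3I$ we have $\nu_I(y)\le Cb_I(r_Q+|y-c_Q|)^{-d-\alpha}$. Hence $\int\varphi\nu_I\le C\lambda_Qb_I$ for every $a$.

Let $w$ be the integral solution with data $(g,\fch_D\sum_I\nu_I)$. It is bounded, because $R^D\nu_I\le R^D(\fch_I\mu)$. Since $\psi$ is superadditive on $[0,\infty)$, the function $w+\sum_Iu_I$ is an integral solution with exterior datum $g$ and with measure at least $\mu$. By Lemma \ref{comp}, $u\le w+\sum_Iu_I$. Applying \eqref{dual} to $w$, and recalling that $\lambda_Q\ge1$, we obtain $\|u\|\le C\,\CC(a)$.
\end{proof}

\begin{proposition}\label{equiv}
$\inf_a\CC(a)\asymp\inf_\xi\SSS(\xi)$.
\end{proposition}
\begin{proof}
Put $\Phi_Q(\xi)=\Lambda_Q(\xi)/\Lambda_Q(0)$. For a child $Q'$ of $Q$, direct computation gives
\begin{equation}\label{laws}
\frac{\Lambda_{Q'}(\xi)}{\Lambda_Q(\xi)}-1\asymp\frac1{1+\xi_Q},\qquad
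1-\frac{\Phi_{Q'}(\xi)}{\Phi_Q(\xi)}=\frac{\theta_Q-\vartheta_Q}{1+\theta_Q}\asymp\xi_Q\wedge1 .
\end{equation}
Let $Q\in\TT$ be of generation $n>k_0$, let $Q_k$ be its ancestor of generation $k$, and fix $z\in D\cap4Q$. Then $B(z,2^{-k})\subset6Q_k$. For $k_0\le k\le n$ we compare the two pairs
\[
\big(\lambda(z,2^{-k}),\,F(z,2^{-k})\big)\qquad\text{and}\qquad\big(\Lambda_{Q_k},\,\Phi_{Q_k}\big).
\]
By Lemma \ref{lin} and \eqref{theta}, in each pair the ratio of the first entry to the second is comparable to $\lambda^0_{Q_k}$. Also $\lambda(z,2^{-k})\asymp\lambda_{Q_k}$. In generations up to $k_0$, both $\lambda_Q$ and $\Lambda_Q$ are comparable to $1$.

\emph{Step 1: from $\xi$ to $a$.} Let $\xi$ be the family from Lemma \ref{dualT}. For $\kappa\ge1$ put
\[
a=\max_Q\ \kappa\,\xi_Qr_Q^{-\alpha}\fch_{6Q\cap D}.
\]
By Lemma \ref{lin}(i),(ii),
\begin{equation}\label{small}
\int_{6Q}\varphi\le\frac{Cr_Q^{d+\alpha}\lambda_Q}{1+\kappa\xi_Q},\qquad\int_W\eta\ge c\,r_Q^d\lambda_Q\,(\kappa\xi_Q\wedge1)
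\end{equation}
for every ball $W\subset6Q\cap D$ of radius $c_0r_Q$. The definition of $\lambda$ and Lemma \ref{lin}(iii) now give, for $r=2^{-k}$,
\[
\frac{\lambda(z,r/2)}{\lambda(z,r)}\le1+\frac C{1+\kappa\xi_{Q_k}},\qquad\frac{F(z,r/2)}{F(z,r)}\le1-c\,(\kappa\xi_{Q_k}\wedge1).
\]
The constants do not depend on $\kappa$. By \eqref{reg} and \eqref{laws} we may apply Lemma \ref{switch}, with the discrete pair as the primed one. For the constant $\kappa$ of that lemma we get $\lambda_Q\le C\Lambda_Q(\xi)$ for all $Q$. Moreover,
\[
\int_D\varphi\,\psi^*(a)\le\sum_Q\psi^*(\kappa r_Q^{-\alpha}\xi_Q)\int_{6Q}\varphi .
\]
By \eqref{small} and the doubling of $\psi^*$, we conclude that $\CC(a)\le C\SSS(\xi)\le C\inf\SSS$.

\emph{Step 2: from $a$ to $\xi$.} Let $a\ge0$ be bounded. Set $\xi_Q=0$ in generations less than $k_0$. For the other cubes write $r=r_Q$ and put
\[
\varphi_Q=\min_Wr^{-d}\int_W\varphi,\qquad\eta_Q=r^{-d}\int_{6Q}\eta\,(\delta/r)^\varepsilon .
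\]
The minimum is over the balls of radius $c_0r$ with $2W\subset6Q\cap D$, and $W_Q$ denotes a minimizing ball. By Lemma \ref{lin}, $\varphi_Q\le Cr^\alpha\lambda_Q$ and $\eta_Q\le C\lambda_Q$.

Call $Q$ \emph{strong} if $\varphi_Q\le c_1r^\alpha\lambda_Q$. By Lemma \ref{lin}(ii) we can fix $c_1\in(0,1)$ so small that $\int_{W_Q}\eta\ge c_1r^d\lambda_Q$ for strong $Q$. Define
\[
\xi_Q=\frac{r^\alpha\lambda_Q}{\varphi_Q}\quad\text{if $Q$ is strong},\qquad\xi_Q=\frac{\eta_Q}{\lambda_Q}\quad\text{otherwise}.
\]
Since $\delta\ge c_0r$ on $W_Q$, in both cases
\begin{equation}\label{xi}
\xi_Q\wedge1\asymp\frac{\eta_Q}{\lambda_Q},\qquad\varphi_Q\asymp\frac{r^\alpha\lambda_Q}{1+\xi_Q}.
\end{equation}
For a child $Q'$ of $Q$ we have $\eta_{Q'}\le C\eta_Q$ and $\lambda_{Q'}\asymp\lambda_Q$. So \eqref{reg} holds from generation $k_0$ on. For $r=2^{-k}$, the annulus $B(z,r)\setminus\bar B(z,r/2)$ contains one of the balls used to define $\varphi_{Q_k}$. Hence \eqref{xi} and Lemma \ref{lin}(iii) give
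\[
\frac{\lambda(z,r/2)}{\lambda(z,r)}\ge1+\frac c{1+\xi_{Q_k}},\qquad\frac{F(z,r/2)}{F(z,r)}\ge1-C\xi_{Q_k}.
\]
Use \eqref{laws} for the family $\kappa\xi$ and apply Lemma \ref{switch}, now with the continuous pair as the primed one. We get $\Lambda_Q(\kappa\xi)\le C\lambda_Q$. By \eqref{xi},
\begin{equation}\label{Sk}
\SSS(\kappa\xi)\le C\sum_Q\lambda_Qb_Q+C\sum_{r_Q\le2^{-k_0}}r_Q^d\varphi_Q\,\psi^*(r_Q^{-\alpha}\xi_Q).
\end{equation}

To estimate the last sum, consider the measure
\[
\pi_Q=\frac{\varphi\,\fch_{W_Q}}{r_Q^d\varphi_Q}\,dx\quad\text{if $Q$ is strong},\qquad
\pi_Q=\frac{\varphi\,(\delta/r_Q)^\varepsilon\fch_{6Q}}{r_Q^d\varphi_Q}\,dx\quad\text{otherwise}.
\]
Its mass is $1$ in the first case, and at most $C$ in the second by Lemma \ref{lin}(i). In both cases $r_Q^{-\alpha}\xi_Q\le C\int a\,d\pi_Q$. The function $\psi^*$ is convex, doubling and vanishes at $0$, so Jensen's inequality yields
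\[
r_Q^d\varphi_Q\,\psi^*(r_Q^{-\alpha}\xi_Q)\le C\int_{6Q}\varphi\,\psi^*(a)\,(\delta/r_Q)^\varepsilon .
\]
A point $y$ lies in boundedly many cubes $6Q$ of each generation, and only in those with $r_Q\ge c\delta(y)$. Thus $\sum_Q\fch_{6Q}(\delta/r_Q)^\varepsilon\le C$, and \eqref{Sk} gives $\SSS(\kappa\xi)\le C\,\CC(a)$.
\end{proof}

\subsection{The solvability criterion}

\begin{theorem}\label{th.tree}
Let $(\theta_Q)$ satisfy \eqref{theta}. Let $g\ge0$ with $\|g\|<\infty$, and let $\mu\ge0$ be a smooth Radon measure on $D$. Then $u=\sup_nu_n$ satisfies $\|u\|\asymp M$. If $M<\infty$, then $u$ is the minimal nonnegative solution of \eqref{P}, and it is a distributional solution. If $M=\infty$, there is no nonnegative solution in either sense, and $u_n\to\infty$ q.e. in $D$.
\end{theorem}
\begin{proof}
Let $b^n_Q$ and $M^n$ correspond to the simple data $(\chi_ng,\chi_n\mu)$. Lemmas \ref{dualT} and \ref{dualC} and Proposition \ref{equiv} give $\|u_n\|\asymp M^n$, uniformly in $n$. By monotone convergence and Theorem \ref{th.ex} applied in the cubes $I^*$, we have $b^n_Q\uparrow b_Q$. The recursion started at a fixed generation is continuous and increasing in the masses, so $M^n\uparrow M$. Hence $\|u\|\asymp M$. The remaining assertions follow from Lemmas \ref{link} and \ref{comp}.
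\end{proof}

\section{Power absorption}

In this section $D$ is of class $C^{1,1}$ and $\psi(y)=|y|^{p-1}y$ with $p>1$. We put
\[
s=\frac\alpha2,\qquad\theta_Q=\theta=2^s-1,\qquad p'=\frac p{p-1},\qquad\gamma=d-\frac\alpha{p-1}.
\]

\subsection{Evaluation of the recursion}
Define
\[
N_Q=\sum_{Q'\in\TT,\ Q'\subseteq Q}\Big(\frac{r_Q}{r_{Q'}}\Big)^sb_{Q'},\qquad
\WW=\sup_\pi\sum_{Q\in\TT}\pi(Q)^{1/p}\,(N_Q\wedge r_Q^\gamma)^{1/p'},
\]
where $\pi$ runs over probability measures. If $\mu=0$ and $Q\ne Q_0$, then $N_Q\asymp r_Q^s\int_{Q\setminus D}g\,\delta^{-s}dx$.

\begin{theorem}\label{th.series}
For every $p>1$ we have $M\le C(\sum_Qb_Q+\WW^{p'})$. If $p<\frac{2d+\alpha}{2d-\alpha}$, then $M\asymp\sum_Qb_Q+\WW^{p'}$.
\end{theorem}
\begin{proof}
By monotone convergence we may assume that finitely many $b_Q$ are nonzero. Put $e_Q=r_Q^dv_Q$. Then \eqref{rec} reads
\begin{equation}\label{e}
M_Q=t_Q+e_Q=2^st_Q-\theta r_Q^{-\gamma(p-1)}e_Q^p .
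\end{equation}
It follows that $M_Q\asymp t_Q$, that $M_Q\le2^sN_Q$, and that
\begin{equation}\label{e2}
M_Q=\sum_{Q'\subseteq Q}(b_{Q'}+e_{Q'}),\qquad e_Q\asymp M_Q^{1/p}(M_Q\wedge r_Q^\gamma)^{1/p'} .
\end{equation}
We may suppose that $M>0$. The probability measure $\pi$ that puts mass $(b_Q+e_Q)/M$ at each $c_Q$ satisfies $M_Q\le M\pi(Q)$. So \eqref{e2} gives $M\le\sum_Qb_Q+CM^{1/p}\WW$, which proves the upper bound.

Now let $p<\frac{2d+\alpha}{2d-\alpha}$, that is, $\gamma<s$. We claim that
\begin{equation}\label{sub}
M_Q\ge c\,(N_Q\wedge r_Q^\gamma).
\end{equation}
The numbers $e_{Q'}$ of the cubes lying $j$ generations below $Q$ add up to at most $2^s2^{-js}N_Q$. Iterating \eqref{e}, we obtain
\[
M_Q\ge2^sN_Q-Cr_Q^{-\gamma(p-1)}N_Q^p\sum_{j\ge0}2^{j(\gamma-s)(p-1)} .
\]
Thus $M_Q\ge N_Q$ if $N_Q\le cr_Q^\gamma$ with $c$ small. Since $M_Q$ is monotone in the masses, the general case of \eqref{sub} follows by scaling them down.

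By concavity, \eqref{e2} and \eqref{sub}, we have $M_Q^{1/p'}-t_Q^{1/p'}\ge c(N_Q\wedge r_Q^\gamma)^{1/p'}$. H\"older's inequality over the children $Q'$ of $Q$ then gives, for any $\pi$,
\[
\pi(Q)^{1/p}M_Q^{1/p'}\ge\sum_{Q'}\pi(Q')^{1/p}M_{Q'}^{1/p'}+c\,\pi(Q)^{1/p}(N_Q\wedge r_Q^\gamma)^{1/p'}.
\]
Summing over $Q$ yields $M^{1/p'}\ge c\WW$. Finally, $M\ge\sum_Qb_Q$ by \eqref{e2}.
\end{proof}

H\"older's inequality in each generation gives the useful bound
\begin{equation}\label{gen}
\WW\le\sum_{k\ge0}\Big(\sum_{r_Q=2^{-k}}N_Q\wedge r_Q^\gamma\Big)^{1/p'}.
\end{equation}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(i)] Let $p\le1+\alpha/d$ and $\mu=0$. A nonnegative solution exists if and only if $P_Dg<\infty$.
\item[\rm(ii)] Let $p>1+\alpha$. A nonnegative solution exists if and only if $\sum_Qb_Q<\infty$. This holds whenever $\|g\|+\int_D\delta^\alpha d\mu<\infty$.
\end{enumerate}
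\end{corollary}
\begin{proof}
(i) Here $\gamma\le0$. If $P_Dg=\infty$, then $N_{Q_0}=\infty$. Every $b_Q$ is finite, so there is an infinite decreasing chain of cubes with $N_Q=\infty$. A point mass in its $n$th cube shows that $\WW\ge n$.

(ii) Here $\gamma>d-1$. Generation $k$ contains at most $C2^{k(d-1)}$ cubes, so $\WW<\infty$ by \eqref{gen}. For the last assertion recall that $b_I\le Cr_I^\alpha\mu(I)$ for $I\subset D$.
\end{proof}

\begin{example}
Let $\mu=0$, $z\in\partial D$ and $g(y)=|y-z|^{-\beta}$ with $d-s\le\beta<d$. Then $\|g\|<\infty$ and $P_Dg=\infty$. In each generation, all but boundedly many cubes satisfy $N_Q\le Cr_Q^d|c_Q-z|^{-\beta}$. Hence the inner sum in \eqref{gen} is at most $C(2^{-k\gamma}+2^{-k(d-\beta)})$. Together with Corollary \ref{cor}(i), this shows that a nonnegative solution exists exactly when $p>1+\alpha/d$.
\end{example}

\begin{remark}
Let $\mu=0$ and $1+\alpha/d<p<\frac{2d+\alpha}{2d-\alpha}$. By \eqref{e2} and \eqref{sub}, $\sum_QN_Q\wedge r_Q^\gamma\le CM$. So if a nonnegative solution exists, the set of boundary points near which $g\delta^{-s}$ is not integrable has upper Minkowski dimension at most $\gamma<1$. In particular, there is no such solution for $g=\delta^{-\beta}$ with $1-s\le\beta<1$. In this range the solvable data therefore lie strictly between the classes $P_Dg<\infty$ and $\|g\|<\infty$.
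\end{remark}

\subsection{Uniqueness without a boundary trace}

\begin{theorem}\label{th.uniq}
Let $p\ge\frac{1+s}{1-s}$. If $g$ and the smooth measure $\mu$ are signed and $\|g\|+\int_D\delta^\alpha d|\mu|<\infty$, then \eqref{P} has exactly one distributional solution.
\end{theorem}
\begin{proof}
Since $p>1+\alpha$, Corollary \ref{cor}(ii) and Theorem \ref{th.nec} show that Theorem \ref{th.ex} applies. We have $-u_-\le u_{n,k}\le u_+$, where $u_\pm$ are distributional solutions by Lemma \ref{link}. By dominated convergence, the limit $u$ is a distributional solution.

Let $v$ be the modulus of the difference of two distributional solutions. Then $v\in L^1$, $v=0$ off $D$, and Kato's inequality gives $Lv\ge cv^p$ in $D$ in the sense of distributions. The function $\varphi_0=R^D1$ belongs to $C^s(\BR^d)$ \cite{RS}. By interior estimates it is smooth in $D$, with $|\nabla^k\varphi_0|\le C\delta^{s-k}$ for $k=1,2$. Put $\rho=(\varphi_0/2)^{1/s}$, so that $\rho\asymp\delta$ in $D$.

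Take a smooth $H$ on $[0,\infty)$ with $0\le H(y)\le y$, $H=0$ on $[0,1]$, and $H(y)=y$ for $y\ge2$. For $t\le1$ let $\zeta=t^sH(\varphi_0/t^s)\in C_c^\infty(D)$. Its $C^s$ seminorm is bounded and $|\nabla^2\zeta|\le Ct^{s-2}$, so $|L\zeta|\le Ct^{-s}$. On $\{\rho\ge t\}$ the function $\zeta$ touches $\varphi_0$ from below, so $L\zeta\le-1$ there. Testing with $\zeta$ gives
\begin{equation}\label{q1}
\int_{\{\rho\ge t\}}v^p\delta^s\le Cq(t),\qquad q(t):=t^{-s}\int_{\{\rho<t\}}v .
\end{equation}
Let $T(t)$ be the integral of $v^p\delta^s$ over the layer $\{t/2\le\rho<t\}$. By H\"older's inequality, the integral of $v$ over this layer is at most $Ct^{(p-1-s)/p}T(t)^{1/p}\le Ct^sT(t)^{1/p}$. Hence
\begin{equation}\label{q2}
q(t)\le C\sum_{k\ge0}2^{-ks}T(2^{-k}t)^{1/p},\qquad T(t)\le Cq(t/2).
\end{equation}
Suppose that $q(t)\le Kt^{-\beta}$ on $(0,1]$ with $0\le\beta\le s$. Then \eqref{q2} gives $q(t)\le CK^{1/p}t^{-\beta/p}$, with $C$ independent of $K$ and $\beta$. Starting from $\beta=s$ and iterating, we see that $q$ is bounded.

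By \eqref{q1}, $v^p\delta^s$ is integrable, so $T(t)\to0$ as $t\to0$. Then $q(t)\to0$ by \eqref{q2}, and $v=0$ by \eqref{q1}.
\end{proof}

The exponent is optimal. If $1<p<\frac{1+s}{1-s}$, the problem with zero data has nonzero distributional solutions, namely those with a positive constant boundary trace \cite{A1,A2}.

\appendix
\section{Comparison of auxiliary sequences}

\begin{lemma}\label{switch}
For every $K\ge2$ there is $\kappa\ge1$ with the following property. Let $\xi_0,\dots,\xi_{n-1}\ge0$ satisfy $\xi_{k+1}\wedge1\le K\xi_k$. Let $l_k,F_k,l_k',F_k'$, $0\le k\le n$, be positive numbers such that $K^{-1}\le(l_k/F_k)/(l_k'/F_k')\le K$ and, for $k<n$,
\begin{align*}
\frac{l_{k+1}}{l_k}&\le1+\frac K{1+\kappa\xi_k},&\frac{F_{k+1}}{F_k}&\le1-\frac{\kappa\xi_k\wedge1}K,\\
\frac{l'_{k+1}}{l'_k}&\ge1+\frac1{K(1+\xi_k)},&\frac{F'_{k+1}}{F'_k}&\ge1-K\xi_k .
\end{align*}
Then $l_n/l_n'\le K^2\,l_0/l_0'$.
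\end{lemma}
\begin{proof}
Choose $N$ with $(1-\frac1{2K})^N\le K^{-2}$, and put
\[
\epsilon_1=\frac1{2K^2},\qquad\epsilon_0=\epsilon_1K^{-N},\qquad\kappa=K^2\Big(1+\frac1{\epsilon_0}\Big).
\]
Let $y_k=l_k/l'_k$ and $z_k=F_k/F_k'$, so that $K^{-1}\le y_k/z_k\le K$. We make two observations.
\begin{enumerate}
\item[(1)] If $\xi_k\ge\epsilon_0$, then $K^2(1+\xi_k)\le\kappa\xi_k$. Hence $y_{k+1}\le y_k$.
\item[(2)] If $\xi_k<\epsilon_1$, then $K\xi_k\le\beta_k/2$, where $\beta_k=(\kappa\xi_k\wedge1)/K$. Hence $z_{k+1}\le(1-\beta_k/2)z_k$.
\end{enumerate}
By (1), it suffices to examine the maximal intervals $i\le k<j$ on which $\xi_k<\epsilon_1$. If $j=n$, then (2) gives $y_n\le Kz_n\le Kz_i\le K^2y_i$.

If $j<n$, then $\xi_j\ge\epsilon_1$, and the assumption on $(\xi_k)$ gives $\xi_k\ge\epsilon_0$ for $j-N\le k<j$. When $j-i\le N$, observation (1) shows that $y_j\le y_i$. When $j-i>N$, we have $\beta_k=1/K$ for the last $N$ indices of the interval. Then (2) gives $z_j\le K^{-2}z_i$, and again $y_j\le y_i$. So the factor $K^2$ is lost at most once.
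\end{proof}

\end{document}
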